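\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\newcommand{\series}[1]{\langle\langle#1\rangle\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wgd}{\operatorname{w.gl.dim}}
\newcommand{\lann}{\operatorname{l.ann}}
\newcommand{\rann}{\operatorname{r.ann}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The rings over which coproducts embed\\ in power-series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
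\maketitle

\begin{abstract}
Call a ring $R$ an \textit{embedding ring} if, for all $R$-subrings $A\subseteq R\series{a}$ and $B\subseteq R\series{b}$, the coproduct $A\amalg_R B$ maps injectively to the non-commutative power-series ring $R\series{a,b}$. Ara and Dicks proved that $\Pi$-semihereditary rings are embedding rings. We give necessary and sufficient conditions.

An arbitrary ring $R$ is an embedding ring if and only if $M\otimes_R N\to R^{\N\times\N}$ is injective for all sub-bimodules $M$, $N$ of $R^\N$.

A ring that is countably generated over its centre is an embedding ring if and only if it is \textit{$\aleph_0$-separating}: whenever countably many rows $x_i$ and columns $y_j$, of one finite length, satisfy $x_iy_j=0$, some square matrix $e$ satisfies $x_ie=x_i$ and $ey_j=0$. This settles the commutative case, and shows that the converse of the Ara--Dicks theorem holds for every countable ring.

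Every $\aleph_0$-separating ring is an embedding ring of weak global dimension at most one. The countability hypothesis in the converse cannot be omitted, for we construct a simple embedding ring of weak global dimension at least two.
\end{abstract}

\section{Summary of the results}

Rings are associative and have a $1$, and $R$ always denotes a ring. Ideals are two-sided unless a side is named, $\otimes$ means $\otimes_R$, and finite sets count as countable. The setting is that of P.\,Ara and W.\,Dicks~\cite{AD}.

\begin{hypotheses}\label{hyp:main}
The variables $a$ and $b$ commute with $R$ but not with each other, and $R\series{a,b}$ is the ring of formal power series in them. We are given subrings $R\subseteq A\subseteq R\series{a}$ and $R\subseteq B\subseteq R\series{b}$, and $\alpha\colon A\amalg_R B\to R\series{a,b}$ is the homomorphism induced by the inclusions.
\end{hypotheses}

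We say that $R$ is an \textit{embedding ring} if $\alpha$ is injective for every choice of $A$ and~$B$. The object of this article is to determine these rings.

The ring $R$ is \textit{$\Pi$-semihereditary} if the finitely generated right submodules of direct powers of $R$ are all projective; the notion goes back to M.\,F.\,Jones~\cite{Jones}. Ara and Dicks showed that such rings are embedding rings, and that it is enough to assume the condition for the countable power, on either side \cite[Corollary~5.4]{AD}. In the other direction, G.\,M.\,Bergman showed that in an embedding ring the map $I\otimes J\to IJ$ is injective for all ideals $I$, $J$ \cite[Proposition~6.1]{AD}. Thus a commutative embedding ring has $\wgd R\le1$. An example of K.\,R.\,Goodearl~\cite{Goodearl} shows that $\wgd R\le 1$ is not sufficient. These results decide the question for commutative domains and commutative Noetherian rings \cite[Remarks~6.3]{AD}, but not for commutative rings in general, or for countable rings.

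We say that $R$ is \textit{$\aleph_0$-separating} if the following holds for each $n\ge1$. Whenever $X$ is a countable set of rows of length $n$, $Y$ is a countable set of columns of length $n$, and $XY=0$, there is an $n\times n$ matrix $e$ over $R$ such that
\[
xe=x\quad\text{and}\quad ey=0\qquad\text{for all $x\in X$, $y\in Y$.}
\]

\begin{theorem}\label{thm:main}
Consider the following conditions.
\begin{enumerate}[{\rm (a)}]
\item $R$ is $\aleph_0$-separating.
\item $R$ is an embedding ring.
\item For all sub-bimodules $M$, $N$ of $R^\N$, the multiplication map $M\otimes N\to R^{\N\times\N}$ is injective.
\end{enumerate}
For every ring, {\rm (a)$\Rightarrow$(b)$\Leftrightarrow$(c)}. If $R$ is countably generated as an algebra over its centre, then the three conditions are equivalent. If $R$ is countable, they hold if and only if $R$ is $\Pi$-semihereditary. There is a simple ring of cardinality at most $2^{\aleph_0}$ that satisfies {\rm (b)} and not {\rm (a)}.
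\end{theorem}

In Section~\ref{sec:bimod}, we prove (b)$\Leftrightarrow$(c), by using lacunary series to make any sub-bimodule of $R^\N$ a summand of some $A$.

\medskip

In Section~\ref{sec:sep}, we prove (a)$\Rightarrow$(b) and check that this contains the Ara--Dicks theorem. For commutative rings, (b)$\Rightarrow$(a) is then immediate.

\medskip

Sections~\ref{sec:ident} and~\ref{sec:conv} contain the main argument, the proof of (b)$\Rightarrow$(a) for rings countably generated over their centres. The difficulty is to pass from sub-bimodules to one-sided submodules.

\medskip

In Section~\ref{sec:comm}, we find that a commutative coherent ring is an embedding ring precisely when it is semihereditary and its total ring of fractions is $\aleph_0$-self-injective. We also exhibit commutative embedding rings that are not semihereditary.

\medskip

Section~\ref{sec:ex} gives the counterexample. Because of it, (c) cannot be replaced with (a) in a characterization that is to cover all rings.

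\section{The bimodules that occur in power-series subrings}\label{sec:bimod}

\begin{notation}\label{not:mu}
For a set $X$, we write $R^X$ for the $R$-bimodule of functions $X\to R$, and we set $\Pi:=R^\N$. For a right submodule $M$ of $R^X$ and a left submodule $N$ of $R^Y$, the \textit{multiplication map} is
\[
\mu\colon M\otimes N\to R^{X\times Y},\qquad p\otimes q\mapsto\bigl(p(x)q(y):(x,y)\in X\times Y\bigr).
\]

Under Hypotheses~\ref{hyp:main}, let $\mathfrak a:=A\cap aR\series{a}$ and $\mathfrak b:=B\cap bR\series{b}$. By an observation of P.\,M.\,Cohn \cite[pp.\,60--61]{Cohn}, $A\amalg_RB$ is the direct sum of $R$ and the alternating tensor products of $\mathfrak a$ and $\mathfrak b$. The images of these summands have disjoint supports, so $\alpha$ is injective if and only if it is injective on each summand \cite[Section~2]{AD}.
\end{notation}

Bergman's proof of \cite[Proposition~6.1]{AD} makes a given ideal of $R$ a summand of~$\mathfrak a$. A different construction does the same for any sub-bimodule of $\Pi$.

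\begin{proposition}\label{prop:lac}
Let $\pi\colon\{1,2,\dots\}\to\N$ take each value infinitely often, and define an injective bimodule map
\[
\iota_a\colon\Pi\to aR\series{a},\qquad p\mapsto\textstyle\sum_{i\ge1}p(\pi(i))\,a^{i!}.
\]
If $M$ is a sub-bimodule of $\Pi$ and $A$ is the subring generated by $R$ and $\iota_a(M)$, then $\iota_a(M)$ is a bimodule direct summand of $\mathfrak a$.
\end{proposition}

\begin{proof}
We have $\mathfrak a=\iota_a(M)+\sum_{k\ge2}\iota_a(M)^k$. If $2\le k<i$, then $i!$ is not a sum of $k$ factorials, since each term would be at most $(i-1)!$. Hence, if $\iota_a(p)\in\sum_{k=2}^{d}\iota_a(M)^k$, then $p(\pi(i))=0$ for all $i>d$, and so $p=0$. Thus the two terms in our expression for $\mathfrak a$ have zero intersection.
\end{proof}

\begin{theorem}\label{thm:bimod}
The following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $R$ is an embedding ring.
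\item $\mu$ is injective on $M\otimes N$ for all sub-bimodules $M$, $N$ of $\Pi$.
\item $\mu$ is injective on $M\otimes N$ for all countable sets $X$, $Y$ and all sub-bimodules $M\subseteq R^X$, $N\subseteq R^Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Form $A$ from $M$ as in Proposition~\ref{prop:lac}, and form $B$ from $N$ in the same way. Then $\iota_a\otimes\iota_b\colon M\otimes N\to\mathfrak a\otimes\mathfrak b$ is split injective. Its composite with $\alpha$ is therefore injective. This composite sends $p\otimes q$ to $\sum_{i,j}p(\pi(i))q(\pi(j))\,a^{i!}b^{j!}$, so it factors through $\mu$.

(b)$\Rightarrow$(c). Embed $X$ and $Y$ in $\N$, and extend functions by zero.

(c)$\Rightarrow$(a). For sub-bimodules $M_1,\dots,M_n$ of $\Pi$, the multiplication map $M_1\otimes\dots\otimes M_n\to R^{\N^n}$ is injective. Indeed, by induction we may identify $M_1\otimes\dots\otimes M_{n-1}$ with a sub-bimodule of $R^{\N^{n-1}}$, and then (c) applies. Taking coefficients identifies $\mathfrak a$ and $\mathfrak b$ with sub-bimodules of $\Pi$, and identifies the restriction of $\alpha$ to each alternating tensor product with one of these maps.
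\end{proof}

\section{If $R$ is $\aleph_0$-separating, then $\alpha$ is injective}\label{sec:sep}

\begin{notation}\label{not:xi}
We write $R^n$, ${}^nR$ and ${}^nR^n$ for the sets of rows, columns and square matrices of size $n$. For $L\subseteq R^n$, we write ${}^nL$ for the set of $n\times n$ matrices whose rows lie in~$L$.

Let $X\subseteq R^n$ and $Y\subseteq{}^nR$. We set
\[
\rann(X):=\{y\in{}^nR:Xy=0\},\qquad \lann(Y):=\{x\in R^n:xY=0\}.
\]
A matrix $e\in{}^nR^n$ \textit{separates $X$ from $Y$} if $X(1-e)=0$ and $eY=0$.

Let $\xi_1,\dots,\xi_n\in R^X$ and $\eta_1,\dots,\eta_n\in R^Y$ be the coordinate functions, and write $\xi\otimes\eta$ for $\sum_k\xi_k\otimes\eta_k$. Then
\[
\textstyle\sum_k\xi_kR\cong{}^nR/\rann(X),\qquad\sum_kR\eta_k\cong R^n/\lann(Y),
\]
and $\mu(\xi\otimes\eta)=0$ if and only if $XY=0$.

In the other direction, an expression $\sum_{k=1}^np_k\otimes q_k$ with $p_k,q_k\in\Pi$ has \textit{rows} $x_i:=(p_1(i),\dots,p_n(i))$ and \textit{columns} $y_j:=(q_1(j),\dots,q_n(j))^{\rm T}$. Its image under $\mu$ is $(x_iy_j:i,j\in\N)$.
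\end{notation}

\begin{proposition}\label{prop:sep}
The following hold.
\begin{enumerate}[{\rm (i)}]
\item $X$ can be separated from $Y$ if and only if $\xi\otimes\eta=0$ in $(\sum\xi_kR)\otimes(\sum R\eta_k)$.
\item $R$ is $\aleph_0$-separating if and only if $\mu$ is injective on $M\otimes N$ for every right submodule $M$ and every left submodule $N$ of $\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The tensor product is the quotient of ${}^nR\otimes R^n={}^nR^n$ by the sum of two subgroups: the matrices with columns in $\rann(X)$, and those with rows in $\lann(Y)$. The element $\xi\otimes\eta$ is the class of the identity matrix. It vanishes exactly when $1=(1-e)+e$ with $X(1-e)=0$ and $eY=0$.

(ii) The `if' part follows from (i). Conversely, let $\sum p_k\otimes q_k\in M\otimes N$ lie in the kernel of $\mu$, and let $e$ separate its rows from its columns. Then
\[
\textstyle\sum_lp_l\otimes q_l=\sum_{k,l}p_ke_{kl}\otimes q_l=\sum_kp_k\otimes\sum_le_{kl}q_l=0.\qedhere
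\]
\end{proof}

\begin{corollary}\label{cor:suff}
Every $\aleph_0$-separating ring is an embedding ring. The converse holds for commutative rings, and for rings that are left and right semihereditary.
\end{corollary}

\begin{proof}
Compare Proposition~\ref{prop:sep}(ii) with Theorem~\ref{thm:bimod}. If $R$ is commutative, the submodules of $\Pi$ are sub-bimodules. If $R$ is left and right semihereditary, all one-sided submodules of $\Pi$ are flat, by a theorem of S.\,U.\,Chase \cite[Theorem~4.1]{Chase}, and so $M\otimes N$ embeds in $\Pi\otimes\Pi$.
\end{proof}

\begin{remarks}\label{rems:sep}
(1) Separation holds for all \emph{finite} $X$, $Y$ with $XY=0$ if and only if $\wgd R\le1$. For if $\wgd R\le1$, then $(\sum\xi_kR)\otimes(\sum R\eta_k)$ embeds in $R^X\otimes R^Y=R^{X\times Y}$. Conversely, separation of one row from one column makes $I\otimes J\to IJ$ injective for all right ideals $I$ and left ideals~$J$.

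(2) A set $X$ can be separated from $\rann(X)$ if and only if $\rann(X)$ is a direct summand of ${}^nR$, that is, $\sum\xi_kR$ is projective. Thus separation for sets of \emph{arbitrary} size says that $R$ is $\Pi$-semihereditary. The hypothesis of \cite[Corollary~5.4(i)]{AD} is separation for countable $X$ and arbitrary $Y$, or the reverse. Hence that result is contained in Corollary~\ref{cor:suff}.

(3) For $n=1$, the condition is familiar from the countable separation property of Boolean algebras, from $F$-spaces~\cite{GJ}, and from G.\,K.\,Pedersen's $SAW^*$-algebras~\cite{Pedersen}.
\end{remarks}

\section{Left ideals that satisfy linear identities}\label{sec:ident}

The next result is trivial if the $s_j$ are central. In general, we eliminate them by the shortening argument familiar from the theory of generalized identities.

\begin{proposition}\label{prop:ident}
Let $S$ be a ring, $L$ a left ideal of $S$, and $s_1,\dots,s_m\in S$. Suppose that, for each finite subset $X$ of $L$, there exist $u_1,\dots,u_m\in L$ such that
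\begin{equation}\label{eq:ident}
x=\textstyle\sum_{j=1}^m s_jxu_j\qquad\text{for all }x\in SX.
\end{equation}
Then, for each finite subset $X$ of $L$, there exists $e\in L$ with $X(1-e)=0$.
\end{proposition}

\begin{proof}
Call an ideal $W$ of $S$ \textit{good} if, for each finite $X\subseteq L$, there is some $e\in L$ with $X(1-e)\subseteq W$. We must show that $0$ is good.

By~\eqref{eq:ident}, $L\cap W\subseteq WL$ for every ideal $W$. It follows that if $W$ and $W'$ are good, then so is $WW'$. Indeed, given $X$, choose $e\in L$ with $X(1-e)\subseteq L\cap W$. Then $X(1-e)\subseteq WX'$ for some finite $X'\subseteq L$. Choose $f\in L$ with $X'(1-f)\subseteq W'$. Then $X(1-e)(1-f)\subseteq WW'$ and $(1-e)(1-f)\in1-L$.

Let $T$ be the sub-bimodule of $S^{m+1}$ generated by $(1,s_1,\dots,s_m)$, and write its elements as $t=(t_0,\dots,t_m)$. Whenever~\eqref{eq:ident} holds, we have
\begin{equation}\label{eq:ident2}
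t_0x=\textstyle\sum_{j=1}^mt_jxu_j\qquad\text{for all $t\in T$, $x\in X$.}
\end{equation}
For $J\subseteq\{1,\dots,m\}$, let $T_J$ consist of the $t\in T$ with $t_j=0$ for all $j\notin J\cup\{0\}$, and let $I_J$ be the ideal $\{t_0:t\in T_J\}$. List the subsets as $J_1,\dots,J_{2^m}$ in order of non-decreasing size, and set $W_k:=\sum_{i\le k}I_{J_i}$. Then $W_0=0$, and $W_{2^m}=S$ is good. It suffices to show that if $k\ge1$ and $W_k$ is good, then $W:=W_{k-1}$ is good.

Put $J:=J_k$. For $t,t'\in T_J$, $x\in S$ and $j\in J$, the element $t\,xt'_j-t_jx\,t'$ lies in $T_{J-\{j\}}$. Hence
\begin{equation}\label{eq:swap}
t_0xt'_j\equiv t_jxt'_0\pmod W.
\end{equation}
Now let $X\subseteq L$ be finite, and take $u_1,\dots,u_m$ as in~\eqref{eq:ident}. Choose $f\in L$ such that each $u_j(1-f)$ lies in $L\cap W_k\subseteq W+I_JL$. Write
\[
u_j(1-f)\equiv\textstyle\sum_it^{ij}_0\,l_{ij}\pmod W,\qquad\text{with }t^{ij}\in T_J,\ l_{ij}\in L,
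\]
and set $g:=\sum_{j\in J}\sum_it^{ij}_jl_{ij}\in L$. For $t\in T_J$ and $x\in X$, equations \eqref{eq:ident2} and~\eqref{eq:swap} give, modulo $W$,
\[
t_0x(1-f)=\sum_{j\in J}t_jxu_j(1-f)\equiv\sum_{j\in J}\sum_it_jxt_0^{ij}l_{ij}\equiv\sum_{j\in J}\sum_it_0xt_j^{ij}l_{ij}=t_0xg.
\]
Thus $X(1-f-g)$ lies in the ideal $W':=\{s\in S:I_Js\subseteq W\}$, which does not depend on $X$. So $W'$ is good. Hence $W_kW'$ is good, and it is contained in $W$.
\end{proof}

\section{The converse for rings countably generated over their centres}\label{sec:conv}

\begin{definitions}\label{defs:F}
(1) Let $\T$ denote the class of $R$-bimodules that embed in $\Pi$. It is closed under sub-bimodules and finite direct sums.

(2) Let $F=F(R)$ be the \textit{multiplication ring} of $R$. It consists of the additive maps $\sum\lambda_{s_k}\rho_{t_k}\colon R\to R$, where $\lambda_s(r)=sr$ and $\rho_t(r)=rt$. By an \textit{$F$-module} we mean a left $F$-module $U$, regarded as an $R$-bimodule through $sut:=\lambda_s\rho_tu$. Equivalently, it is a bimodule that satisfies every identity $\sum s_kut_k=0$ satisfied by all $u\in R$.

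The class of $F$-modules contains $R$ and is closed under direct products, sub-bimodules and quotients. So it contains $\T$. It also contains every bimodule generated by $R$-centralizing elements, this being a quotient of a direct sum of copies of $R$.

(3) A right $R$-module $V$ is \textit{$F$-flat} if $V\otimes U'\to V\otimes U$ is injective for every inclusion $U'\subseteq U$ of $F$-modules. For an ideal $W$ of $R$, every $F(R/W)$-module is an $F$-module. Hence, if $V$ is $F$-flat, then $V/VW$ is $F(R/W)$-flat.
\end{definitions}

The following is assumed in Propositions~\ref{prop:Fflat}--\ref{prop:stalk} and Corollary~\ref{cor:key}.

\begin{hypotheses}\label{hyp:Z}
The ring $R$ is an embedding ring and a countably generated algebra over a commutative ring $Z$. We fix $r_1,r_2,\dots$ spanning $R$ over~$Z$.
\end{hypotheses}

Countably generated one-sided submodules and sub-bimodules of $R^n$ or ${}^nR$ are then countably generated over~$Z$. Also, evaluation at the $r_j$ shows that the $F$-module $F$ belongs to $\T$.

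\begin{proposition}\label{prop:Fflat}
Every $M\in\T$ is $F$-flat.
\end{proposition}

\begin{proof}
If $N'\subseteq N$ are members of $\T$, then $M\otimes N'\to M\otimes N$ is injective, since its composite with $\mu$ is injective by Theorem~\ref{thm:bimod}. By taking direct limits, the same holds if $N$ is any free $F$-module and $N'$ is a sub-bimodule. Any inclusion of $F$-modules has the form $N'/N''\subseteq N/N''$ with $N$ free. As $M\otimes N''\subseteq M\otimes N'\subseteq M\otimes N$, right exactness gives the result.
\end{proof}

\begin{proposition}\label{prop:key}
Let $Y\subseteq{}^nR$ be countable, and set $N_0:=\sum R\eta_k$ and $N:=\sum R\eta_kR$ in $R^Y$. Suppose that $M\otimes N_0\to M\otimes N$ is injective for every $M\in\T$. Then every countable subset of $L:=\lann(Y)$ can be separated from~$Y$.
\end{proposition}

\begin{proof}
Let $X\subseteq L$ be countable. Choose a countable set $X'$ spanning the left module $RX$ over $Z$. Let $\xi_k\in R^{X'}$ be the coordinate functions, and let $M:=\sum R\xi_kR$. By Theorem~\ref{thm:bimod}, $\xi\otimes\eta$ vanishes in $M\otimes N$. It therefore vanishes in $M\otimes N_0=M^n/ML$.

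Thus the row $\xi:=(\xi_1,\dots,\xi_n)$ is a finite sum of terms $s\xi_kl$ with $s\in R$, $l\in L$. Such a term equals $s\xi u$, where $u\in{}^nL$ has $k$th row $l$ and other rows zero. On writing each $s$ as a $Z$-linear combination of the $r_j$ and evaluating on $X'$, we obtain $m\ge1$ and $u_1,\dots,u_m\in{}^nL$ such that
\begin{equation}\label{eq:key}
x=\textstyle\sum_{j=1}^mr_jxu_j\qquad\text{for all }x\in RX.
\end{equation}
One value of $m$ serves for all countable $X\subseteq L$, with the $u_j$ depending on $X$. Otherwise, choose for each $m$ a set $X_m$ for which $m$ does not serve; then no value serves for $\bigcup_mX_m$.

Proposition~\ref{prop:ident} now applies to the left ideal ${}^nL$ of the ring ${}^nR^n$ and the scalar matrices $r_1,\dots,r_m$. Given $X$ and $u_1,\dots,u_m$ as in~\eqref{eq:key}, it yields $e\in{}^nL$ with $u_je=u_j$ for all~$j$. Then $X(1-e)=0$ by~\eqref{eq:key}, and $eY=0$.
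\end{proof}

\begin{corollary}\label{cor:key}
The following hold.
\begin{enumerate}[{\rm (i)}]
\item If $H\subseteq R^n$ and $K\subseteq{}^nR$ are countably generated sub-bimodules with $HK=0$, then $H$ can be separated from $K$.
\item If every member of $\T$ is flat as a right $R$-module, then $R$ is $\aleph_0$-separating.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $Y$ be a countable set spanning $K$ over $Z$, and form $N_0\subseteq N$ as in Proposition~\ref{prop:key}. We may view the elements of $N$ as $Z$-linear maps $K\to R$. Since $RK\subseteq K$, there is a second right action of $R$ on $N$, given by
\[
(\nu*r)(y):=\nu(ry),\qquad\text{that is,}\qquad(s\eta_kt)*r=sr\eta_kt.
\]
With its original left action and this right action, $N$ is a bimodule generated by the centralizing elements $\eta_kt$, and $N_0$ is a sub-bimodule. So $N_0\subseteq N$ is an inclusion of $F$-modules. The map $M\otimes N_0\to M\otimes N$ depends only on the left action, and it is injective by Proposition~\ref{prop:Fflat}. Now apply Proposition~\ref{prop:key} to a countable set spanning $H$ over~$Z$.

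(ii) is immediate from Proposition~\ref{prop:key}.
\end{proof}

It remains to pass from $F$-flatness to flatness. We treat prime rings, then torsion-free algebras, and then the general case. For prime rings we use a standard result from W.\,S.\,Martindale's theory of the extended centroid \cite{Martindale}, \cite[Section~2.3]{BMM}: \textit{if $R$ is prime with extended centroid~$C$, and $s_k,t_k\in R$, then $\sum s_krt_k=0$ for all $r\in R$ if and only if $\sum s_k\otimes t_k=0$ in $RC\otimes_CRC$.} Interchanging the tensor factors shows that, for prime $R$,
\begin{equation}\label{eq:Mart}
\textstyle\sum\lambda_{s_k}\rho_{t_k}=0\quad\Longleftrightarrow\quad\sum\lambda_{t_k}\rho_{s_k}=0.
\end{equation}

\begin{proposition}\label{prop:prime}
If $R$ is prime, then every $F$-flat right $R$-module is flat.
\end{proposition}

\begin{proof}
In this proof, $R$ acts on both sides of $F$ through the ring homomorphism $\lambda\colon R\to F$.

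We first show that $F$ is right $R$-flat. It is the directed union of the images of the right $R$-linear maps
\[
{}^nR\to F,\qquad y\mapsto\textstyle\sum_k\lambda_{y_k}\rho_{t_k},
\]
where $n\ge1$ and $t\in R^n$. By~\eqref{eq:Mart}, the kernel of such a map is the sub-bimodule $K:=\rann(RtR)$. Given a finite subset $Y$ of $K$, Corollary~\ref{cor:key}(i) provides a matrix $e$ separating $RtR$ from $RYR$. Then $1-e$ maps ${}^nR$ into $K$ and fixes each element of $Y$. By Villamayor's criterion \cite[Proposition~2.2]{Chase}, ${}^nR/K$ is flat. Hence $F$ is flat.

Let $V$ be $F$-flat. An injective map $D'\to D$ of left $R$-modules induces an injective map $F\otimes D'\to F\otimes D$ of $F$-modules, and this stays injective under $V\otimes-$. Thus $V\otimes F$ is a flat right $R$-module. Moreover, $V\to V\otimes F$, $v\mapsto v\otimes1$, is injective, because $\varphi\mapsto\varphi(1)$ is a left $R$-linear retraction of $\lambda$.

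Now take $V=M\in\T$. Since $M$ is an $F$-module, \eqref{eq:Mart} shows that
\[
M\otimes F\to M,\qquad p\otimes\textstyle\sum\lambda_{s_k}\rho_{t_k}\mapsto\sum t_k\,p\,s_k,
\]
is well defined. It is right $R$-linear and sends $p\otimes1$ to $p$. So $M$ is a direct summand of $M\otimes F$, and is flat. By Corollary~\ref{cor:key}(ii) and Remarks~\ref{rems:sep}(1), $\wgd R\le1$. An arbitrary $F$-flat $V$ is then flat, being a submodule of the flat module $V\otimes F$.
\end{proof}

The triangular decomposition in the next proof is of the kind obtained for quasi-Baer rings by Birkenmeier, Heatherly, Kim and Park~\cite{BHKP}.

\begin{proposition}\label{prop:tf}
If $Z$ is a domain and $R$ is $Z$-torsion-free, then every $F$-flat right $R$-module is flat.
\end{proposition}

\begin{proof}
We first show that $R$ has no infinite sequence $(e_i:i\in\N)$ of non-zero orthogonal idempotents. Suppose that it has. For $\Sigma\subseteq\N$, let $e_\Sigma\in\Pi$ have $i$th coordinate $e_i$ if $i\in\Sigma$, and $0$ otherwise. Define
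\[
\theta\colon R\otimes_ZR\otimes_ZR\to\Pi,\qquad r\otimes s\otimes t\mapsto(re_ise_it:i\in\N).
\]
Fix $\Sigma$, with complement $\Sigma'$. Let $K$ and $K'$ be the kernels of the natural maps from $R\otimes_ZR$ onto $Re_\Sigma R$ and $Re_{\Sigma'}R$. By Theorem~\ref{thm:bimod}, $e_\Sigma\otimes e_{\Sigma'}=0$ in $Re_\Sigma R\otimes Re_{\Sigma'}R$. So $1\otimes1\otimes1=\kappa+\kappa'$, where $\kappa$ comes from $K\otimes_ZR$ and $\kappa'$ comes from $R\otimes_ZK'$. Now $\theta(\kappa)$ vanishes on $\Sigma$, $\theta(\kappa')$ vanishes on $\Sigma'$, and their sum is $e_\N$. Hence $\theta(\kappa')=e_\Sigma$.

Thus the image of $\theta$, which has countable rank over $Z$, contains every $e_\Sigma$. But there is an uncountable family of infinite subsets of $\N$ with pairwise finite intersections, and the corresponding $e_\Sigma$ are $Z$-linearly independent. This is a contradiction.

Now suppose that $V$ is $F$-flat and not flat. Then $R\ne0$, and $R$ is not prime, by Proposition~\ref{prop:prime}. So there are non-zero ideals $I$, $J$ with $I=\lann(J)$ and $J=\rann(I)$. Choose countably generated ideals $I_0\subseteq I$ and $J_0\subseteq J$ such that $I/I_0$ and $J/J_0$ are $Z$-torsion. By Corollary~\ref{cor:key}(i), some $e\in R$ separates $I_0$ from $J_0$. As $R$ is torsion-free, $e$ separates $I$ from $J$. Then $e\in I$ and $1-e\in J$, so $eR(1-e)=0$, and $e$ is an idempotent other than $0$ and $1$.

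Let $R_1:=eRe$ and $R_2:=(1-e)R(1-e)$. The maps $r\mapsto ere=er$ and $r\mapsto(1-e)r(1-e)=r(1-e)$ are surjective $Z$-algebra homomorphisms $R\to R_1$ and $R\to R_2$, with kernels $J$ and $I$. Each $R_i$ is countably generated and torsion-free over $Z$. It is also an embedding ring. For if $M$, $N$ are sub-bimodules of $R_i^\N$, then the natural map
\[
M\otimes_{R_i}N\to(RMR)\otimes_R(RNR)
\]
commutes with $\mu$ and has a left inverse, induced by $R\to R_i$; so Theorem~\ref{thm:bimod} applies.

Each $V\otimes R_i$ is $F(R_i)$-flat. Suppose that each is flat over $R_i$. Since $I\subseteq R$ and $J\subseteq R$ are inclusions of $F$-modules, $\operatorname{Tor}_1^R(V,R_i)=0$. Write any left $R_i$-module as $G/G'$ with $G$ free over $R_i$. Then $\operatorname{Tor}^R_1(V,G)=0$ and $V\otimes G'\to V\otimes G$ is injective, so $\operatorname{Tor}^R_1(V,G/G')=0$. For any left $R$-module $D$, the submodule $JD$ is an $R_2$-module and $D/JD$ is an $R_1$-module. So $\operatorname{Tor}_1^R(V,D)=0$ for all $D$, contrary to the choice of $V$.

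Therefore one of $R_1$, $R_2$ satisfies the hypotheses of the proposition and not its conclusion. Repeating the argument gives an infinite, strictly decreasing sequence of idempotents of $R$. Their successive differences are non-zero and orthogonal, which we have seen to be impossible.
\end{proof}

Let us call an ideal $W$ \textit{strongly pure} if, for each $x\in W$, there exist $w,w'\in W$ such that
\begin{equation}\label{eq:pure}
(1-w)Rx=0=xR(1-w').
\end{equation}
By taking products of the elements $1-w$, and of the elements $1-w'$, one finds a single pair $w,w'$ that serves for finitely many given $x$. For the same reason, \eqref{eq:pure} need only be checked on generators of $W$. In particular, any sum of strongly pure ideals is strongly pure. By Villamayor's criterion, if $W$ is strongly pure, then $R/W$ is right $R$-flat.

\begin{proposition}\label{prop:stalk}
Let $P$ be a maximal ideal of $R$, and let $W$ be the largest strongly pure ideal contained in $P$. Then $R/W$ is an embedding ring, the image $\overline Z$ of $Z$ in $R/W$ is a domain, and $R/W$ is $\overline Z$-torsion-free.
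\end{proposition}

\begin{proof}
Let $M$, $N$ be sub-bimodules of $(R/W)^\N$, and let $\sum\bar p_k\otimes\bar q_k\in M\otimes_{R/W}N$ lie in the kernel of $\mu$. Lift its rows and columns to rows $x_i$ and columns $y_j$ over $R$. Then $x_iy_j\in W$. Choose $w_i,w'_j\in W$ such that
\[
(1-w_i)x_iy_j=0\ \text{ for }j\le i,\qquad x_iy_j(1-w'_j)=0\ \text{ for }i\le j.
\]
Replacing $x_i$ with $(1-w_i)x_i$ and $y_j$ with $y_j(1-w'_j)$, we obtain lifts $p_k,q_k\in\Pi$ with $\mu(\sum p_k\otimes q_k)=0$. By Theorem~\ref{thm:bimod}, $\sum p_k\otimes q_k=0$ in $(\sum Rp_kR)\otimes(\sum Rq_kR)$. Hence $\sum\bar p_k\otimes\bar q_k=0$, and $R/W$ is an embedding ring.

Next we make two observations about an ideal $J$.

If $J$ is strongly pure, then $\lann(J)=\rann(J)$. Indeed, if $yJ=0$ and $x\in J$, then $xy=xyw'=0$ for some $w'\in J$. The other inclusion is symmetric.

If $J$ is countably generated and $\lann(J)=\rann(J)$, then this annihilator is strongly pure. Indeed, let $x$ belong to it. By Corollary~\ref{cor:key}(i), some $e$ separates $J$ from $RxR$, and some $e'$ separates $RxR$ from $J$. Then $w:=1-e$ and $w':=e'$ lie in the annihilator and satisfy~\eqref{eq:pure}.

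Now let $z\in Z$ and $x\in R$, with $zx\in W$. We must show that $x\in W$ or $z1\in W$. After replacing $x$ with a suitable $(1-w)x$, $w\in W$, we have $zx=0$. By the second observation, $\rann(zR)$ is strongly pure. Starting from $x$ and repeatedly adjoining elements $w$, $w'$ as in~\eqref{eq:pure}, we obtain a countably generated, strongly pure ideal $J$ with $x\in J\subseteq\rann(zR)$. By the two observations, $\lann(J)$ is strongly pure, and it contains $z1$. Since $\lann(J)J=0$ and $P$ is prime, one of $J$, $\lann(J)$ lies in $P$, and hence in $W$.
\end{proof}

\begin{theorem}\label{thm:conv}
If $R$ is countably generated as an algebra over its centre, then the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $R$ is $\aleph_0$-separating.
\item $R$ is an embedding ring.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is part of Corollary~\ref{cor:suff}.

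(b)$\Rightarrow$(a). Hypotheses~\ref{hyp:Z} hold. By Corollary~\ref{cor:key}(ii), it suffices to show that each sub-bimodule $M$ of $\Pi$ is right flat. Let $D'\subseteq D$ be left $R$-modules, and let $\kappa$ lie in the kernel of the left $R$-linear map $M\otimes D'\to M\otimes D$.

Let $P$ be a maximal ideal, and take $W$ as in Proposition~\ref{prop:stalk}. By Proposition~\ref{prop:Fflat}, $M/MW$ is $F(R/W)$-flat. By Propositions~\ref{prop:stalk} and~\ref{prop:tf}, it is flat over $R/W$, and hence over $R$. So $\kappa$ vanishes in $(M/MW)\otimes D'$, and we may write
\[
\kappa=\textstyle\sum_i p_ix_i\otimes d_i,\qquad\text{with }p_i\in M,\ x_i\in W,\ d_i\in D'.
\]
Choose $w\in W$ with $(1-w)Rx_i=0$ for all $i$. Computing coordinatewise in $\Pi$, we see that $(1-w)Rp_ix_i=0$, and so $(1-w)R\kappa=0$. Thus the ideal $\{s\in R:sR\kappa=0\}$ is not contained in $P$. As $P$ was arbitrary, $\kappa=0$.
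\end{proof}

\begin{corollary}\label{cor:countable}
Suppose that $R$ is countable, or is a countably generated algebra over a commutative Noetherian ring $Z$. Then $R$ is an embedding ring if and only if it is $\Pi$-semihereditary.
\end{corollary}

\begin{proof}
The first case is the second with $Z=\mathbb Z$. Every subset of $R^n$ or ${}^nR$ has a countable subset with the same $Z$-span. So separation for countable sets is equivalent to separation for all sets. Now apply Theorem~\ref{thm:conv} and Remarks~\ref{rems:sep}(2).
\end{proof}

\begin{example}
The second Weyl algebra over a field of characteristic zero is Noetherian and not hereditary, so it is not an embedding ring. It is simple, so Bergman's condition on ideals does not detect this.
\end{example}

\section{Commutative embedding rings}\label{sec:comm}

A commutative ring $Q$ is \textit{$\aleph_0$-self-injective} if every linear map from a countably generated ideal to $Q$ extends to $Q$. The von Neumann regular case of the next result is a countable analogue of \cite[Theorem~2]{Goodearl}. The $2\times2$ argument is modelled on the proof of that theorem given, after S.\,Kobayashi, in \cite[Section~4]{AD}.

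\begin{proposition}
For a commutative coherent ring $R$ with total ring of fractions $Q$, the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $R$ is an embedding ring.
\item $R$ is semihereditary and $Q$ is $\aleph_0$-self-injective.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:suff}, (a) says that $R$ is $\aleph_0$-separating. A coherent ring with $\wgd R\le1$ is semihereditary, so we may assume throughout that $R$ is semihereditary. Each element of $R$ is then an idempotent times a non-zero-divisor, and $Q$ is von Neumann regular.

If $R$ is $\aleph_0$-separating, then so is $Q$, since denominators can be cleared in each row and each column. Conversely, suppose that $X\subseteq R^n$ is separated from $Y\subseteq{}^nR$ by a matrix $e$ over $Q$. Let $K:=\{y\in{}^nR:ey=0\}$. On clearing denominators in $e$, we see that ${}^nR/K$ embeds in ${}^nR$, so $K$ is a direct summand. As $Y\subseteq K\subseteq\rann(X)$, any idempotent matrix over $R$ with kernel $K$ separates $X$ from $Y$. It remains to show that $Q$ is $\aleph_0$-separating if and only if it is $\aleph_0$-self-injective.

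Suppose that $Q$ is $\aleph_0$-separating. Let $\varphi\colon\sum_{i\in\N}c_iQ\to Q$ be linear. Some matrix $\left(\begin{smallmatrix}p&q\\p'&q'\end{smallmatrix}\right)$ separates the rows $(c_i,\varphi(c_i))$ from the columns $(\varphi(c_j),-c_j)^{\rm T}$. Then
\[
c_i=c_ip+\varphi(c_i)p',\qquad p\varphi(c_i)=qc_i,\qquad p'\varphi(c_i)=q'c_i.
\]
The ideal $pQ+p'Q$ contains each $c_i$, and is generated by an idempotent $f=up+u'p'$. Hence $\varphi(c_i)=f\varphi(c_i)=(uq+u'q')c_i$, and $\varphi$ extends.

Suppose that $Q$ is $\aleph_0$-self-injective. For countable $X$, $Y$ with $XY=0$, the conditions $xe=x$, $ey=0$ form a countable linear system $g_iv=h_i$ in a column $v$ of $m:=n^2$ unknowns. Every finite subsystem is solvable, by Remarks~\ref{rems:sep}(1). So $g_i\mapsto h_i$ defines a linear map on $G:=\sum Qg_i\subseteq Q^m$. By coherence, each $G\cap Q^k$ is countably generated. Hence $Q^m/G$ has a finite filtration with factors $Q/I$, where $I$ is countably generated, and so $\operatorname{Ext}^1_Q(Q^m/G,Q)=0$. Our map therefore extends to $Q^m$, and the extension gives a solution.
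\end{proof}

\begin{example}
Let $R$ be the ring of continuous real functions on a Tychonoff space $T$. Recall that $T$ is an \textit{$F$-space} if every finitely generated ideal of $R$ is principal. Equivalently, for each $f\in R$, some $e\in R$ is $1$ where $f>0$ and $0$ where $f<0$ \cite[Theorem~14.25]{GJ}. We claim that $R$ is an embedding ring if and only if $T$ is an $F$-space.

Necessity follows on separating the positive part of $f$ from its negative part. If $T$ is an $F$-space, then $R$ is a reduced B\'ezout ring, so $\wgd R\le1$. Given rows $x_i$ and columns $y_j$ with $x_iy_j=0$, form the continuous matrix functions
\[
x:=\sum_i\frac{x_i^{\rm T}x_i}{2^i(1+|x_i|^2)},\qquad y:=\sum_j\frac{y_jy_j^{\rm T}}{2^j(1+|y_j|^2)}.
\]
Then $xy=0$, so by Remarks~\ref{rems:sep}(1) some $e$ satisfies $x(1-e)=0=ey$. All the summands are positive semidefinite, and hence $x_i(1-e)=0=ey_j$, as required.

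The space $\beta[0,\infty)-[0,\infty)$ is an infinite, connected $F$-space \cite[6.10 and 14.27]{GJ}. Its ring $R$ has zero-divisors and only trivial idempotents. It is thus an embedding ring that is not semihereditary, and so it is not covered by \cite[Corollary~5.4]{AD}.
\end{example}

\section{Embedding rings that are not $\aleph_0$-separating}\label{sec:ex}

In this section, we construct rings so large that $\Pi$ has very few sub-bimodules.

\begin{proposition}\label{prop:big}
Let $R$ be a non-zero algebra over a field $k$, with the following properties.
\begin{enumerate}[{\rm (P1)}]
\item For every $k$-linear map $f$ from a countable-dimensional subspace $V$ of $R$ to $R$, there exist $u,v\in R$ with $f(s)=usv$ for all $s\in V$.
\item Every finite subset of $\Pi$ lies in $pR$ for some $p\in\Pi$ whose right annihilator in $R$ is zero.
\end{enumerate}
Then $R$ is a simple embedding ring.
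\end{proposition}

\begin{proof}
Simplicity follows from (P1). By (P2), every element of $\Pi\otimes\Pi$ has the form $p\otimes q$, where $p$ has zero right annihilator. If $\mu(p\otimes q)=0$, then $q=0$. So $\mu$ is injective on $\Pi\otimes\Pi$. By Theorem~\ref{thm:bimod} and a passage to direct limits, it now suffices to show that each finitely generated sub-bimodule $M=\sum_{i=1}^nRp_iR$ of $\Pi$ is a bimodule direct summand.

Identify $\Pi$ with $\operatorname{Hom}_k(k^{(\N)},R)$, and let $E:=\bigcap_i\operatorname{Ker}p_i$. Every element of $M$ vanishes on $E$. Conversely, if $p\in\Pi$ vanishes on $E$, then $p=\sum f_i\circ p_i$ for some linear maps $f_i\colon\operatorname{Im}p_i\to R$. By (P1), $p=\sum u_ip_iv_i\in M$. Thus $M=\{p:p(E)=0\}$, and a complement to $E$ in $k^{(\N)}$ provides a bimodule complement to~$M$.
\end{proof}

\begin{theorem}\label{thm:big}
Every non-zero algebra $S$ over a field $k$ is a subalgebra, and an $S$-bimodule direct summand, of a simple embedding ring $R$. If $|S|\le2^{\aleph_0}$, then we may take $|R|\le2^{\aleph_0}$.
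\end{theorem}

\begin{proof}
We first describe one step, which uses the usual Fock-space construction. Let $G:=\bigoplus_{n\ge1}S^{\otimes_kn}$, an $S$-bimodule through the outer factors. It is free as a left module, and $G=S\oplus(S\otimes_kG)$. Let $H:=G^\N$, and let $S^+$ be the ring of right $S$-linear endomorphisms of $H$, acting on the left. The left action of $S$ makes it a subalgebra of $S^+$. We note four properties.

(1) There is an $S$-bimodule retraction $S^+\to S$. It is given by compressing endomorphisms to a bimodule summand $S$ of $H$.

(2) A subset of $S$ with zero right annihilator in $S$ has zero right annihilator in~$S^+$. This holds because the left $S$-module $H$ embeds in a direct power of $S$.

(3) Every $k$-linear map $f\colon S\to S$ has the form $s\mapsto usv$ with $u,v\in S^+$. To see this, define $v(g):=1\otimes g$ on $G$, and define $u$ on $G=S\oplus(S\otimes_kG)$ by $u(S):=0$ and $u(s\otimes g):=f(s)g$. Let both act coordinatewise on $H$.

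(4) The right $S^+$-module $(S^+)^\N=\operatorname{Hom}_S(H,H^\N)$ is free of rank one, because $H^\N\cong H$.

Now set $S_0:=S$ and $S_{\gamma+1}:=S_\gamma^+$, take unions at limit ordinals, and let $R:=S_{\omega_1}$. By transfinite recursion, the retractions in (1) combine to give an $S$-bimodule retraction $R\to S$. Every countable subset of $R$ lies in some $S_\gamma$ with $\gamma<\omega_1$. So (3) gives (P1). By (4), a finite subset of $\Pi$ lies in $pS_{\gamma+1}$ for some $\gamma<\omega_1$ and some $p\in S_{\gamma+1}^\N$ with zero right annihilator in $S_{\gamma+1}$. By (2) and transfinite induction, $p$ has zero right annihilator in $R$. This gives (P2), and Proposition~\ref{prop:big} applies.

Suppose finally that $|S|\le2^{\aleph_0}$. Each instance of (P1) or (P2) involves countably many data and countably many witnesses, and $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$. Starting from $S$ and adjoining witnesses from $R$ in $\omega_1$ steps, we obtain a subalgebra of cardinality at most $2^{\aleph_0}$ that satisfies (P1) and (P2). The retraction restricts to this subalgebra.
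\end{proof}

\begin{corollary}
There is a simple embedding ring $R$ with $|R|\le2^{\aleph_0}$ and $\wgd R\ge2$. In particular, $R$ is not $\aleph_0$-separating.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:big} to $S:=\mathbb Q[t]/(t^2)$. Here $t\cdot t=0$. If some $e\in R$ satisfied $te=t$ and $et=0$, then so would its image under the retraction to $S$. This is impossible, as $S$ is commutative and $t\ne0$. Now use Remarks~\ref{rems:sep}(1).
\end{proof}

Together with Theorems~\ref{thm:bimod} and~\ref{thm:conv} and Corollaries~\ref{cor:suff} and~\ref{cor:countable}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
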